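\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\IBr}{IBr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dec}{dec}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Radicals of irreducible characters and \\
the $G$-theory of integral group rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
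\noindent Hambleton, Taylor and Williams conjectured a formula for
$G_n(\ZZ G)$ in terms of localized maximal orders. It is known to hold
for finite nilpotent groups and to fail, in degree one, for $S_5$ and
$\mathrm{SL}_2(3)$. We determine all the finite groups for which it
holds, and we show that it can fail in degree zero. We also prove a
corrected formula for every finite solvable group, in every degree.
The primes to be inverted are read from a Clifford reduction that is
compatible with Galois conjugation. For an arbitrary finite group, we
obtain a decomposition by means of explicit idempotent operators.

\smallskip
\noindent 2020 {\it Mathematics Subject Classification.}
Primary: 19A31; Secondary: 19D50, 20C15.

\smallskip
\noindent {\it Keywords:} Hambleton--Taylor--Williams conjecture,
Lenstra's formula, tight induction, partial characters.
\end{abstract}

\section{Introduction and conclusions}

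Let $G$ be a finite group. For a noetherian ring $\Lambda$, let
$G_n(\Lambda)$ denote Quillen's $n$-th $K$-group of the category of
finitely generated $\Lambda$-modules. Choose a maximal order $\MM$ in
$\QQ G$ containing $\ZZ G$. It is a product of orders $\MM_\chi$, one
for each Galois conjugacy class $[\chi]$ of irreducible characters. Put
$\omega(\chi)=|G:\Ker(\chi)|/\chi(1)$. In 1988,
Hambleton--Taylor--Williams \cite{HTW} conjectured that
\[
 G_n(\ZZ G)\;\cong\;\bigoplus_{[\chi]}G_n(\MM_\chi[1/\omega(\chi)])
 \tag{$\mathrm{H}_n$}
\]
for all $n\geq 0$, and likewise over any noetherian coefficient ring.
(They used Morita equivalent orders in division algebras.)

The prototype is Lenstra's formula \cite{Len} for $G_0$ of an abelian
group ring. Webb treated abelian groups in higher degrees \cite{We86}
and groups of square-free order \cite{We87}. The nilpotent case was
proved in \cite{HTW}. There are also results for dihedral and
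quaternion groups and, in degree zero, for groups of odd order with
cyclic Sylow subgroups; see the account in \cite{Sem}. Webb--Yao
\cite{WY} showed that $(\mathrm{H}_1)$ fails for $S_5$, and they
suggested that the conjecture might survive for solvable groups.
Semikina \cite{Sem} showed that $(\mathrm{H}_1)$ fails for
$\mathrm{SL}_2(3)$, and that the predicted rank of $G_1$ is always an
upper bound. Three questions remain. Which groups satisfy the
conjecture? Is it true in degree zero? What should replace it? We shall
answer all three for the coefficient ring $\ZZ$.

Our method has a parallel in Barker's theory \cite{Bar} of genotypes, which builds on
work of Roquette, Kronstein and Bouc. There, an irreducible character
of a $p$-group is reduced to a germ by inductions that preserve the
field of values, and its arithmetic is read from the germ. In
Section 2, we make a similar reduction for a solvable group, along a
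fixed normal series. It assigns to each $\chi\in\Irr(G)$ a square-free
divisor $w(\chi)$ of $\omega(\chi)$, constant on Galois conjugacy
classes. We call $w(\chi)$ the {\bf radical} of $\chi$.

\begin{thm}
{\rm (Solvable Decomposition Theorem)} If $G$ is solvable then, for all
$n\geq 0$,
\[ G_n(\ZZ G)\;\cong\;\bigoplus_{[\chi]}G_n(\MM_\chi[1/w(\chi)]). \]
\end{thm}

Let us call a simple $\FF_pG$-module {\bf essentially projective} when
it is projective for the quotient of $G$ by its kernel.

\begin{thm}
{\rm (Classification Theorem)} For any finite group $G$, the following
conditions are equivalent.

\smallskip
\noindent {\bf (a)} $(\mathrm{H}_n)$ holds for all $n\geq 0$.

\noindent {\bf (b)} $(\mathrm{H}_n)$ holds for $n=1$ or for some even
$n\geq 4$.

\noindent {\bf (c)} For every prime $p$, every simple $\FF_pG$-module is
essentially projective.

\smallskip
\noindent They hold when $G$ is metabelian, and they fail whenever $G$
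is non-solvable.
\end{thm}

Proposition 6.2 shows that $(\mathrm{H}_0)$ fails for a certain group
of odd order. We know of no earlier counter-example in degree zero.

Both theorems rest on a result for arbitrary groups. Throughout, $N$ is
the product of the primes dividing $|G|$, and $T_n(\Lambda)$ is the
torsion subgroup of $G_n(\Lambda)$.

\begin{thm}
{\rm (General Decomposition Theorem)} For any finite group $G$ and any
even $n\geq 0$,
\[ T_n(\ZZ G)\;\cong\;\bigoplus_{d\mid N}\eps_d\,T_n(\MM[1/d]), \]
where the $\eps_d$ are the idempotent operators defined in Section 4.
\end{thm}

This determines $G_n(\ZZ G)$ in even degrees, because that group is
finite when $n>0$, and its rank is the number of classes $[\chi]$ when
$n=0$. The odd degrees are easier and were already understood; see
Keating \cite{Kea}, Kuku \cite{Kuk} and Lemma 3.3 below. In the last
section, we extend Theorem 1.1 to any noetherian coefficient ring after
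localizing at a prime that is invertible in the ring. We also show that
some such restriction is necessary.

To illustrate, the radical of a linear character of an abelian group is
the product of the primes dividing its order, so Theorem 1.1 includes
Lenstra's formula over $\ZZ$. The symplectic character of
$\mathrm{SL}_2(3)$ has $\omega=12$ but $w=2$, which accounts for
Semikina's example. For a symmetric group, Theorem 1.3 leads to
$G_n(\ZZ G)\cong\bigoplus_g K_n(\ZZ[1/o(g)])$, where $g$ runs over
representatives of the conjugacy classes and $o(g)$ is its order.

\section{Towers, germs and radicals}

In this section, $G$ is solvable. We fix normal subgroups
$1=H_0\leq\dots\leq H_r=G$ of $G$ such that $H_j/H_{j-1}$ is a
$p_j$-group for some prime $p_j$. For a character $\theta$, we write
$o(\theta)$ for the order of $\det(\theta)$.

A {\bf tower} is a sequence $\theta_0,\dots,\theta_r$ obtained as
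follows. Put $U_0=G$ and $M_0=1$, and let $\theta_0$ be the trivial
character of $M_0$. For $j\geq1$, put $M_j=H_j\cap U_{j-1}$, choose
$\theta_j\in\Irr(M_j)$ lying over $\theta_{j-1}$, and let $U_j$ be the
stabilizer of $\theta_j$ in $U_{j-1}$. Since
$M_{j-1}=H_{j-1}\cap U_{j-1}$, the quotient $M_j/M_{j-1}$ is a
$p_j$-group and $\theta_{j-1}$ is invariant in $M_j$. The stabilizer of
the whole tower is $U_r=M_r$.

Applying the Clifford correspondence at each step, we see that
$\chi=\ind_{M_r}^G(\theta_r)$ defines a bijection from the
$G$-conjugacy classes of towers to $\Irr(G)$. We call $\theta_r$ a
{\bf germ} of $\chi$. We define $w(\chi)$ to be the product of the
primes that divide
\[ \prod_{j=1}^r \theta_j(1)\,o(\theta_j). \]
The bijection commutes with Galois conjugation, so $w$ is Galois
invariant.

The relation with \cite{Bar} is as follows. Let $S$ be the group of
elements of $G$ that send the tower to a Galois conjugate of itself.
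Any Galois automorphism fixing $\chi$ acts on the tower as an element
of $S$ does, so it fixes $\ind_{M_r}^S(\theta_r)$. Hence that character
has the same field of values as $\chi$, and it induces tightly to
$\chi$ in the sense of \cite[Section 3]{Bar}. For a $p$-group,
$w(\chi)$ is $1$ or $p$ according to whether the genotype of $\chi$ is
trivial or not.

Let $d\mid N$. A {\bf $d$-number} is a positive integer whose prime
factors all divide $d$, and a {\bf $d$-element} is an element whose
order is a $d$-number. We write $\xi^0$ for the restriction of a
character $\xi$ to the $d$-elements. Such restrictions are called
{\bf partial characters}. For a solvable group $M$, let $I_d(M)$ be the
set of those that are not sums of two non-zero partial characters. We
need three results of Isaacs \cite{Is84}, \cite{Is18}.

\smallskip
\noindent {\bf (I1)} $I_d(M)$ is a basis for the class functions on the
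$d$-elements of $M$.

\noindent {\bf (I2)} Clifford's Theorem and the Clifford correspondence
hold for irreducible partial characters, induction being given by the
usual formula.

\noindent {\bf (I3)} Suppose that $M=LV$ with $L\unlhd M$ and $V\leq M$.
If $\theta\in\Irr(L)$ is $M$-invariant and restricts to an irreducible
character $\theta'$ of $L\cap V$, then restriction is a bijection
$\Irr(M\,|\,\theta)\to\Irr(V\,|\,\theta')$.

\smallskip
Lifts of partial characters were constructed from a normal series by
Lewis \cite{Lew}, following \cite{Is84}. The next argument is of that
kind. What we need from it is that one function $w$ serves for all $d$
simultaneously.

\begin{thm}
{\rm (Lifting Theorem)} For each $d\mid N$, the map
$\chi\mapsto\chi^0$ is a bijection from
$\{\chi\in\Irr(G):w(\chi)\mid d\}$ to $I_d(G)$.
\end{thm}

\begin{proof}
By (I2), we can define towers of partial characters in the same way,
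and their conjugacy classes parametrize $I_d(G)$. Call an irreducible
character $\theta$ good if $\theta(1)o(\theta)$ is a $d$-number. It
suffices to show that restriction is a bijection from the towers of
good characters to the towers of partial characters.

Assume this for the initial segments ending at $j-1$. Corresponding
segments have the same stabilizer, because the bijection commutes with
conjugation. Write $L=M_{j-1}$, $M=M_j$ and $\theta=\theta_{j-1}$.
Assume also that $\theta$ is irreducible on the Hall $d$-subgroups of
$L$. We shall show that the good characters in $\Irr(M\,|\,\theta)$ are
irreducible on the Hall $d$-subgroups of $M$, and that they restrict
bijectively to the elements of $I_d(M)$ lying over $\theta^0$. Let
$\varphi$ be such an element. Its restriction to $L$ is $a\theta^0$
for some integer $a\geq1$.

Suppose that $p_j\nmid d$. A good character over $\theta$ must be an
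extension of $\theta$. By \cite[8.16]{Is76}, there is exactly one good
extension $\psi$. All the $d$-elements of $M$ lie in $L$. So $\psi$ is
irreducible on the Hall $d$-subgroups, and $\varphi=a\psi^0$. Therefore
$\varphi=\psi^0$.

Suppose that $p_j\mid d$. Every $\psi\in\Irr(M\,|\,\theta)$ is good,
because $\psi(1)$ divides $|M:L|\theta(1)$ and $o(\psi)$ divides
$|M:L|o(\theta)$. By (I3), these characters have distinct irreducible
restrictions to a Hall $d$-subgroup of $M$. So the $\psi^0$ are
distinct and irreducible. Finally, $\varphi$ is a summand of
$\varphi\cdot\ind_L^M(1)^0=a\,\ind_L^M(\theta)^0$. By (I1), it is one
of the $\psi^0$.
\end{proof}

An irreducible character is {\bf orthogonal} or {\bf symplectic} when
its Frobenius--Schur indicator is $1$ or $-1$, respectively.

\begin{lem}
The radical $w(\chi)$ divides $\omega(\chi)$. If $\chi$ is symplectic,
then $w(\chi)$ is even.
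\end{lem}

\begin{proof}
Suppose that $p\nmid\omega(\chi)$. The kernel $K$ of $\chi$ lies in
$\Ker(\theta_r)$. Write $\overline M_j=M_jK/K$. Since
$|\overline M_r|/\theta_r(1)=\omega(\chi)$, the character $\theta_r$ of
$\overline M_r$ has $p$-defect zero. Hence so does the character
$\theta_j$ of the normal subgroup $\overline M_j$. We claim that each
$\overline M_j$ is a $p'$-group. Assume this for $j-1$. We may suppose
that $p_j=p$. The defect zero condition gives
$\theta_j(1)/\theta_{j-1}(1)=|\overline M_j:\overline M_{j-1}|$. But
$\theta_{j-1}$ is invariant, so the square of the left side is at most
the right side. The index is therefore $1$. The claim follows, and
$p\nmid w(\chi)$.

Now suppose that $\chi$ is real and $w(\chi)$ is odd. Some $g\in S$
sends the tower to its complex conjugate, and $g^2\in M_r$. If
$g\in M_r$, then $\theta_r$ is real of odd degree, hence orthogonal.
Otherwise, $\theta_r$ induces to a real irreducible character $\psi$ of
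$\la M_r,g\ra$. Since $\theta_r(1)$ is odd, $\det(\psi)$ is the product
of the sign character of $\la M_r,g\ra/M_r$ and the composite of
$\det(\theta_r)$ with the transfer. The second factor has odd order, so
$\det(\psi)\neq1$ and $\psi$ is orthogonal. In both cases, $\chi$ is
induced from a real representation.
\end{proof}

\section{Residues}

Now let $G$ be arbitrary. For a $\ZZ[1/d]$-order $\Lambda$ in a
semisimple $\QQ$-algebra, there is a localization sequence
\[ \cdots\to\bigoplus_pG_n(\Lambda/p)\to G_n(\Lambda)\to K_n(\QQ\Lambda)
 \xrightarrow{(\partial^\Lambda_p)}\bigoplus_pG_{n-1}(\Lambda/p)\to\cdots . \]
It is natural for exact functors that preserve torsion modules. By
d\'evissage, $G_n(\Lambda/p)$ is the sum of the groups $K_n(\End(V))$
over the simple $\Lambda/p$-modules $V$. We shall use the following
theorems. See \cite[Chapters IV, V]{Wei} for the first two and
\cite[Chapter 7]{Kuk} for the third.

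\smallskip
\noindent {\bf (K1)} (Quillen) For $i\geq1$, we have $K_{2i}(\FF_q)=0$
and $|K_{2i-1}(\FF_q)|=q^i-1$. In positive degrees, an extension of
finite fields induces an injection, and its transfer is surjective.

\noindent {\bf (K2)} (Bass--Milnor--Serre, Soul\'e) For a number field
$F$ and $n\geq1$, the residue map from $K_{n+1}(F)$ to the sum of the
groups $K_n$ of the residue fields is surjective.

\noindent {\bf (K3)} (Quillen, Borel, Kuku) The groups $G_n(\Lambda)$
are finitely generated, and they are finite for even $n\geq2$.

\smallskip
Let $X=\ZZ\Irr(G)$, a permutation module for
$\Gamma=\mathrm{Gal}(\overline\QQ/\QQ)$. A finite-dimensional
$\QQ G$-bimodule acts on $X$ and on $K_n(\QQ G)$ by tensor product. Its
action on $X$ determines its character, hence its isomorphism class.
So the ring $\cC$ of virtual bimodules is a subring of
$\End_\Gamma(X)$, and $K_n(\QQ G)$ is a $\cC$-module.

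For each prime $p$, fix an embedding of $\overline\QQ$ in
$\overline\QQ_p$, with decomposition group $D_p$. Let $X_p$ be the group
of coinvariants of $X$ under the inertia group. It is free on the
inertia orbits $\overline\chi$. Restriction to the $p$-regular elements
gives the decomposition map $\dec:X_p\to\ZZ\IBr_p(G)$, which is
surjective by a theorem of Brauer.

\begin{lem}
{\rm (Residue Lemma)} For each $p$ and $n\geq2$, there is a finite
field $k$ of characteristic $p$ and a $\cC$-linear map
$r_p:K_n(\QQ G)\to X_p\otimes K_{n-1}(k)$ such that
\[ \Ker(\partial_p^{\MM})=\Ker(r_p),\qquad
   \Ker(\partial_p^{\ZZ G})=\Ker((\dec\otimes1)\,r_p). \]
\end{lem}

\begin{proof}
Let $E$ be a finite unramified extension of $\QQ_p$, with valuation
ring $\OO$ and residue field $k$. Taking $E$ large enough, we may
assume that $EG$ is a product of matrix algebras over the fields
$E(\chi)$, that these fields are totally ramified over $E$, and that
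$k$ splits $\FF_pG$ and $\MM/p$. Let $V_\chi$ be an $E(\chi)G$-module
affording $\chi$. The functors $V_\chi\otimes_{E(\chi)}-$ identify
$K_n(EG)$ with $\bigoplus_{\overline\chi}K_n(E(\chi))$. We define $r_p$
to be extension of scalars to $E$, followed by the residue maps
$\partial:K_n(E(\chi))\to K_{n-1}(k)$.

Let $\Lambda$ be an $\OO$-order in $EG$ such that $k$ splits
$\Lambda/p$. Let $V$ be an $E(\chi)G$-module, and let $L$ be a
$\Lambda$-stable lattice in $V$ over the valuation ring of $E(\chi)$.
Write $\overline L$ for its reduction modulo the maximal ideal of that
ring. Tensoring with $L$ is exact. Naturality of localization, together
with additivity along a composition series of $\overline L$, gives
\[ \partial^\Lambda(V\otimes y)=[\overline L]\otimes\partial(y)
 \quad\text{in } G_0(\Lambda/p)\otimes K_{n-1}(k) \tag{1} \]
for $y\in K_n(E(\chi))$. We apply (1) three times.

First take $\Lambda$ maximal, so that $G_0(\Lambda/p)=X_p$, and
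$\partial^\Lambda$ is the sum of the residue maps. Take
$V=B\otimes_{\QQ G}V_\chi$, where $B$ is a bimodule with class
$b\in\cC$. Comparing dimensions in each simple component, we find that
$[\overline L]$ is the image of $b\chi$ in $X_p$. So $r_p$ is
$\cC$-linear.

Next take $\Lambda=\OO G$ and $V=V_\chi$. Then
$[\overline L]=\dec(\overline\chi)$.

Finally take $\Lambda=\OO\otimes\MM$ and $V=V_\chi$. This order is
hereditary. Its component at $\overline\chi$ has $m$ simple modules,
where $m$ is the Schur index of $\chi$ over $\QQ_p$, and each of them
occurs once in $\overline L$; see \cite[Sections 14, 39]{Rei}. So
$\overline\chi\mapsto[\overline L]$ is a split injection.

By (K1), extension of scalars to $k$ is injective on $G_{n-1}(\FF_pG)$
and on $G_{n-1}(\MM/p)$. The two equalities follow.
\end{proof}

Let $v$ be a Galois invariant function from $\Irr(G)$ to the divisors
of $|G|$. We call $v$ {\bf clean} when, for every $p$, restriction to
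the $p$-regular elements is an injection from
$\{\chi:p\nmid v(\chi)\}$ into $\IBr_p(G)$. We write
$\MM_v=\prod_{[\chi]}\MM_\chi[1/v(\chi)]$. For solvable $G$, the
Fong--Swan Theorem says that $\IBr_p(G)=I_{N/p}(G)$ when $p\mid N$. So,
by Theorem 2.1, $w$ is clean and its injections are bijections.

\begin{lem}
Let $v$ be clean. Then $\MM_v/p$ is semisimple. Its simple modules are
in bijection with the simple $\FF_pG$-modules whose Brauer constituents
lie in the image of the above injection. The bijection preserves
endomorphism fields.
\end{lem}

\begin{proof}
Suppose that $p\nmid v(\chi)$. The inertia group fixes the Brauer
character of $\chi$, so it fixes $\chi$. That Brauer character is
irreducible, so $m=1$ in the previous proof. Thus the component of
$\ZZ_p\otimes\MM$ at $\chi$ is a matrix algebra over the valuation ring
of the unramified field $\QQ_p(\chi)$. The degree of this field is the
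length of the $D_p$-orbit of $\chi$, which is also the length of the
Frobenius orbit of its Brauer character.
\end{proof}

The next lemma is essentially known \cite{Kea}, \cite{Kuk}. We include
the short proof.

\begin{lem}
Let $\Lambda$ be $\ZZ G$ or $\MM_v$ with $v$ clean, and let $n\geq1$.
Then $G_n(\Lambda)\to K_n(\QQ G)$ is injective, and it is bijective for
odd $n\geq3$. There is an exact sequence
\[ 0\to G_n(\Lambda)\to G_n(\MM[1/N])\to
 \bigoplus_{p\mid N}G_{n-1}(\Lambda/p). \tag{2} \]
The last map is surjective when $n\geq2$, and it has finite cokernel
when $n=1$.
\end{lem}

\begin{proof}
We must show that the boundary map onto $\bigoplus_pG_n(\Lambda/p)$ is
surjective. Extend scalars to the integers of a number field that is a
splitting field. In the case of $\MM_v$, do this for each factor, over
its centre. At every prime, the classes of reductions of lattices now
generate $G_0$ of the residue algebra, by Brauer's theorem or by
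Lemma 3.2. So the new boundary map is surjective, by (K2) and the
argument for (1). Restriction of scalars is surjective on the groups
$G_n$ of the residue algebras, by (K1). Hence the original boundary map
is surjective.

The remaining assertions follow from (K1), the equality
$\Lambda[1/N]=\MM[1/N]$, and the finiteness of the kernel of
$G_0(\Lambda)\to G_0(\QQ G)$. That finiteness is classical, and it is
also shown in the next section.
\end{proof}

\section{The decomposition for an arbitrary group}

Given commuting idempotents $u_p$ for the primes $p\mid N$, the
elements
\[ \eps_d=\prod_{p\mid d}(1-u_p)\prod_{p\mid N/d}u_p
 \qquad (d\mid N) \tag{3} \]
are orthogonal idempotents with sum $1$. The model for (3) is an
alternating sum used by Lenstra \cite{Len}. We shall make one choice of
the $u_p$ in degree zero and another in positive degrees.

In degree zero, we take $u_p=e_p$, where $(e_p\xi)(g)=\xi(g_{p'})$ for
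$\xi\in X$, and $g_{p'}$ is the $p$-regular part of $g$. This is an
Adams operation, so $e_p\in\End_\Gamma(X)$. Note that $e_p=1$ when
$p\nmid N$. To make these operators act on class groups, we use a
presentation in the manner of Heller--Reiner \cite{HR}.

A central unit of $\QQ G$ is a Galois equivariant family $x=(x_\chi)$
of non-zero algebraic numbers, that is, an element of
$(X\otimes\overline\QQ^\times)^\Gamma$. So $b\in\End_\Gamma(X)$ acts by
$(bx)_\psi=\prod_\chi x_\chi^{\la b\chi,\psi\ra}$. By the
Hasse--Schilling--Maass Theorem \cite[33.15]{Rei}, the image of the
reduced norm on $K_1(\QQ G)$ is
\[ Z^+=\{x: x_\chi>0\text{ for every symplectic }\chi\}. \]
Let $J_p$ be the group of $D_p$-fixed points in $X_p$. Its basis of
orbit sums corresponds to the primes above $p$ in the centre of $\MM$,
hence to the simple $\MM/p$-modules. Thus $J_p=G_0(\MM/p)$. Up to sign,
the boundary map $K_1(\QQ G)\to J_p$ is the reduced norm followed by
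\[ \dv_p(x)=\sum_{\chi\in\Irr(G)}\mathrm{val}_p(x_\chi)\,\overline\chi , \]
where $\mathrm{val}_p(p)=1$. Indeed, the length of an inertia orbit is
the ramification index, so the coefficient of $\overline\chi$ is the
normalized valuation of $x_\chi$. Evidently $\dv_p$ commutes with
$\End_\Gamma(X)$. Writing $\dv$ for the sum of these maps, localization
gives
\[ T_0(\MM[1/d])=\Bigl(\bigoplus_{p\nmid d}J_p\Bigr)\Big/\dv(Z^+), \tag{4} \]
the right side being a product of ray class groups, hence finite.

Let $\widehat X$ be the group of real-valued elements of $X$ modulo the
sums of complex conjugate pairs. It is an $\FF_2$-space with the real
irreducible characters as a basis. Write
$\widehat X=\widehat X_+\oplus\widehat X_-$, the summands being spanned
by the orthogonal and the symplectic characters. Let $\cC^+$ be the
subring of $\End_\Gamma(X)$ that preserves $\widehat X_+$.

Every $b\in\cC^+$ preserves $Z^+$. For, when $\psi$ is symplectic and
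$x\in Z^+$, the non-real $\chi$ contribute to $(bx)_\psi$ in conjugate
pairs, the orthogonal $\chi$ contribute even powers of real numbers,
and the symplectic $\chi$ contribute positive numbers. So (4) is a
$\cC^+$-module. Adams operations preserve the real representation ring,
so $e_p$ and $\eps_d$ belong to $\cC^+$.

\begin{thm}
We have $T_0(\ZZ G)\cong\bigoplus_{d\mid N}\eps_dT_0(\MM[1/d])$.
\end{thm}

\begin{proof}
Identify $G_0(\FF_pG)$ with the $D_p$-fixed points in $\ZZ\IBr_p(G)$.
We claim that the restriction map $J_p\to G_0(\FF_pG)$ is $\dec$.
Consider the simple $\QQ_pG$-module belonging to $\chi$. Let $m$ be its
Schur index and $e$ the ramification index of $\QQ_p(\chi)$. Its Brauer
character is $em$ times the image under $\dec$ of the orbit sum of
$\overline\chi$. The reduction modulo $p$ of an $\MM$-stable lattice in
it has $em$ composition factors over $\MM$, all isomorphic. The claim
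follows.

The map $\dec$ kills $(1-e_p)X_p$, and it is an isomorphism on
$e_pX_p$. Taking fixed points, we see that $J_p\to G_0(\FF_pG)$ is
surjective with kernel $(1-e_p)J_p$. So the kernel of
$G_0(\ZZ G)\to G_0(\QQ G)$ is
\[ \Bigl(\bigoplus_pJ_p\Bigr)\Big/
 \Bigl(\dv(Z^+)+\bigoplus_p(1-e_p)J_p\Bigr). \]
This group is finite, so it is $T_0(\ZZ G)$. It is a module for the
commutative ring generated by the $e_p$. Now $\eps_d(1-e_p)$ is
$\eps_d$ when $p\mid d$, and it is zero otherwise. By (4), the summand
cut out by $\eps_d$ is $\eps_dT_0(\MM[1/d])$.
\end{proof}

In positive even degrees, the groups are finite, and we define $\eps_d$
separately on each primary component. Fix a prime $\ell$, and denote
localization at $\ell$ by a subscript $(\ell)$. For $p\neq\ell$,
consider the function on subgroups of $G$ whose value is $1$ on the
$p'$-subgroups and $0$ on the others. It is unchanged on passing to a
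normal subgroup of index $\ell$. By Dress's description of idempotents
\cite{Dre}, it is the fixed-point function of an idempotent in the
Burnside ring localized at $\ell$. Tensoring with the associated
virtual permutation module gives an idempotent $f_p\in\cC_{(\ell)}$. On
$X_{(\ell)}$, it is multiplication by the characteristic function of
the $p$-regular elements. We put $f_\ell=1$, and we take $u_p=f_p$ in
(3).

\begin{thm}
For even $n\geq2$, the subgroups $G_n(\MM[1/d])$ of $K_n(\QQ G)$ are
$\cC$-submodules, and
$G_n(\ZZ G)_{(\ell)}=\bigoplus_{d\mid N}\eps_dG_n(\MM[1/d])_{(\ell)}$.
\end{thm}

\begin{proof}
By (K1) and Lemma 3.1, $G_n(\MM[1/d])$ is the intersection of the
kernels of the $r_p$ with $p\nmid d$. This proves the first assertion.

Localize at $\ell$. For $p\neq\ell$, the map $\dec$ kills $(1-f_p)X_p$
and is an isomorphism on $f_pX_p$. So $\dec\otimes1$ and $f_p\otimes1$
have the same kernel. For $p=\ell$, the target of $r_p$ vanishes, by
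(K1). Lemma 3.1 now yields
\[ G_n(\ZZ G)_{(\ell)}=\{x\in K_n(\QQ G)_{(\ell)}:
 r_p(f_px)=0\text{ for all }p\}. \]
This subgroup is stable under each $\eps_d$. On the image of $\eps_d$,
the operator $f_p$ is $0$ when $p\mid d$ and $1$ otherwise. So, on that
image, the condition is that $r_p(x)=0$ for all $p\nmid d$.
\end{proof}

Theorem 1.3 is now proved. The next case includes the symmetric groups.

\begin{cor}
Suppose that $\QQ$ is a splitting field for $G$. Then, for all
$n\geq0$, we have $G_n(\ZZ G)\cong\bigoplus_gK_n(\ZZ[1/o(g)])$, summed
over representatives of the conjugacy classes.
\end{cor}

\begin{proof}
Here $G_n(\MM[1/d])=X\otimes K_n(\ZZ[1/d])$. For $n=0$, there is no
torsion. For even $n\geq2$, apply Theorem 4.2: the rank of
$\eps_dX_{(\ell)}$ is the number of classes such that $d$ is the
product of the primes $p\neq\ell$ dividing $o(g)$. For odd $n$, apply
Lemma 3.3, noting that the number of simple $\FF_pG$-modules is the
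number of $p$-regular classes.
\end{proof}

\section{The decomposition for a solvable group}

Let $G$ be solvable, and fix a prime $\ell$. We shall replace $\eps_d$
with a projection onto a set of Wedderburn components. There are two
settings.

\smallskip
\noindent {\bf (A)} The ring $\cA$ is $\cC^+_{(\ell)}$, the $\eps_d$ are
formed from the $e_p$, and $w'=w$.

\noindent {\bf (B)} The ring $\cA$ is $\cC_{(\ell)}$, the $\eps_d$ are
formed from the $f_p$, and $w'(\chi)$ is the part of $w(\chi)$ prime to
$\ell$.

\smallskip
\noindent In both settings, let $\pi_d\in\cA$ be the orthogonal
projection onto the span of the characters with $w'(\chi)=d$. Recall
that idempotents $a,b\in\cA$ are {\bf equivalent} when $\cA a\cong\cA b$.
In that case, $aT\cong bT$ for every $\cA$-module $T$.

\begin{lem}
{\rm (Exchange Lemma)} In both settings, $\eps_d$ and $\pi_d$ are
equivalent in $\cA$.
\end{lem}

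\begin{proof}
The ring $\cA$ is semilocal, so its finitely generated projective
modules satisfy cancellation. By induction on $d$, it suffices to show
that $\eps=\sum_{c\mid d}\eps_c$ is equivalent to
$\pi=\sum_{c\mid d}\pi_c$. Put $d^*=d$ in setting (A) and
$d^*=\gcd(d\ell,N)$ in setting (B). The kernel of $\eps$ on
$X_{(\ell)}$ consists of the functions vanishing on the $d^*$-elements.
The image of $\pi$ is spanned by the $\chi$ with $w(\chi)\mid d^*$. By
Theorem 2.1 and (I1), these two submodules are complementary. Let
$\delta$ be the $\Gamma$-equivariant projection that has the same
kernel as $\eps$ and the same image as $\pi$. Then
\[ \delta\eps=\delta,\qquad\eps\delta=\eps,\qquad
   \delta\pi=\pi,\qquad\pi\delta=\delta. \tag{5} \]
So we need only show that $\delta\in\cA$.

Consider setting (A). We may assume that $\ell=2$, and we must show
that $\delta$ preserves $\widehat X_+$. If $d$ is odd, this is clear,
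because Lemma 2.2 shows that no symplectic character occurs in the
image of $\pi$. If $d$ is even, then $\eps$ is an Adams operation of
odd degree. It is an integral combination of products of exterior
powers with odd total degree, and such products preserve both real and
quaternionic structures. So $\eps$ preserves $\widehat X_+$ and
$\widehat X_-$, as does $\pi$. By (5), $\delta$ acts on $\widehat X$ as
the projection onto the image of $\pi$ along the kernel of $\eps$.
Therefore $\delta$ preserves both summands.

Consider setting (B). Here $\eps$ is self-adjoint for the usual
bilinear form, so $\eps X_{(\ell)}$ is unimodular. It has a basis
consisting of the $\eps\chi$ with $w(\chi)\mid d^*$. The Gram matrix,
with entries $\la\eps\chi,\eps\psi\ra=\la\eps\chi,\psi\ra$, is thus
invertible over $\ZZ_{(\ell)}$. In other words, $a=\pi\eps\pi+1-\pi$ is
an automorphism of $X_{(\ell)}$. By the Cayley--Hamilton Theorem,
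$a^{-1}\in\cA$. Hence $\delta=a^{-1}\pi\eps\in\cA$.
\end{proof}

\begin{proof}[Proof of Theorem 1.1]
We are to show that $G_n(\ZZ G)\cong G_n(\MM_w)$. For $n=0$, the ranks
agree. Theorem 4.1 and Lemma 5.1, in setting (A), give
\[ T_0(\ZZ G)_{(\ell)}\cong\bigoplus_d\pi_dT_0(\MM[1/d])_{(\ell)}
 =T_0(\MM_w)_{(\ell)} \]
for every $\ell$. For even $n\geq2$, we argue in the same way with
Theorem 4.2 and setting (B). The difference between $w'$ and $w$ is
immaterial here: by (K1), inverting $\ell$ in an order does not change
$G_n(-)_{(\ell)}$.

For odd $n\geq3$, both groups are $K_n(\QQ G)$, by Lemma 3.3. For
$n=1$, sequence (2) shows that both groups have the same torsion
subgroup as $G_1(\MM[1/N])$. It also shows that they have the same
rank, since $\MM_w/p$ and $\FF_pG$ have equally many simple modules, by
Lemma 3.2.
\end{proof}

\section{The groups that satisfy the conjecture}

Let $G$ be arbitrary again. The following observation also underlies
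the rank inequality of Semikina \cite{Sem}.

\begin{lem}
The function $\omega$ is clean. The simple $\FF_pG$-modules associated
with it by Lemma 3.2 are the essentially projective ones.
\end{lem}

\begin{proof}
Suppose that $p\nmid\omega(\chi)$, and let $K=\Ker(\chi)$. Then $\chi$
has defect zero for $G/K$, so its reduction is simple and projective
for $G/K$. The kernel of the reduction in $G/K$ is a $p'$-group, on
which $\chi$ is constant, so it is trivial. Thus the reduction
determines $K$. It also determines $\chi$, which vanishes on the
$p$-singular elements of $G/K$. Conversely, an absolutely simple
projective module for a quotient of $G$ lifts to a character of defect
zero for that quotient.
\end{proof}

\begin{proof}[Proof of Theorem 1.2]
Trivially, (a) implies (b). By Lemmas 3.2 and 6.1,
\[ G_{n-1}(\FF_pG)\cong G_{n-1}(\MM_\omega/p)\oplus
 \bigoplus_VK_{n-1}(\End(V)), \]
where $V$ runs over the simple modules that are not essentially
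projective. Each of these summands has rank one when $n=1$, and it is
finite and non-trivial when $n\geq4$ is even. Comparing ranks or orders
in (2), we see that (b) implies (c).

Condition (c) passes to quotients. It also passes to a normal subgroup
$L$. Indeed, a simple $\FF_pL$-module is a summand of the restriction
of a simple $\FF_pG$-module, with kernel $K$, say. It is then
projective for $L/(L\cap K)$, hence essentially projective. Now, if a
non-abelian simple group satisfied (c), then the trivial module would
be the only simple module in each principal block. By a theorem of
Brauer, the group would have a normal $p$-complement for every $p$,
which is impossible. So (c) implies that $G$ is solvable.

Assume (c). By Lemma 2.2, $\{\chi:p\nmid\omega(\chi)\}$ is contained in
$\{\chi:p\nmid w(\chi)\}$. Both sets have size $|\IBr_p(G)|$. So
$\omega(\chi)$ and $w(\chi)$ have the same prime divisors, and
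Theorem 1.1 yields (a).

Finally, let $G$ be metabelian, and let $V$ be a simple
$\overline\FF_pG$-module, which we may assume to be faithful. Let $A$
be maximal among the abelian subgroups containing the derived subgroup.
Then $A$ is normal and self-centralizing. It is a $p'$-group because
$V$ is faithful. The constituents of the restriction of $V$ to $A$ all
have the same inertia group, since $G/A$ is abelian. That group
centralizes $A$, so it equals $A$. Therefore $V$ is induced from $A$,
and $V$ is projective.
\end{proof}

We turn to degree zero. Let $P$ be the extraspecial group of order
$125$ and exponent $5$. Let $C_3\leq\mathrm{SL}_2(5)$ act faithfully on
$P$, fixing the centre. Let $C_{23}\rtimes C_{11}$ be the non-abelian
group of order $253$.

\begin{pro}
$(\mathrm{H}_0)$ fails for
$G=(P\rtimes C_3)\times(C_{23}\rtimes C_{11})$.
\end{pro}

\begin{proof}
By Lemma 2.2 and (4), the finite group $T_0(\MM_\omega)$ is a quotient
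of $T_0(\MM_w)$. By Theorem 1.1, it suffices to show that it is a
proper quotient.

Use the series $1<P<P\rtimes C_3<(P\rtimes C_3)\times C_{23}<G$. Let
$\theta_1\in\Irr(P)$ have degree $5$, and let $\theta_2$ be its
extension with $3\nmid o(\theta_2)$. Let
$\theta_3=\theta_4=\theta_2\times\lambda$, where $\lambda$ is a
non-trivial linear character of $C_{23}$. This tower belongs to a
faithful character $\chi$ of degree $55$, with
\[ w(\chi)=5\cdot23,\qquad\omega(\chi)=3\cdot5^2\cdot23,\qquad
 \QQ(\chi)=\QQ(e^{2\pi i/5},\sqrt{-23}). \]
The group $T_0(\MM_\chi[1/115])$ is the ideal class group of
$\QQ(\chi)$ modulo the primes above $5$ and $23$. The field
$F=\QQ(\sqrt{-23})$ has class number $3$. Its primes above $5$ and $23$
are the principal ideals $(5)$ and $(\sqrt{-23})$. So the norm maps
$T_0(\MM_\chi[1/115])$ to the class group of $F$. A prime
$\mathfrak p$ of $F$ above $3$ has norm $3$, and it is not principal,
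since $x^2+xy+6y^2\neq3$ for integers $x,y$. It is inert in
$\QQ(\chi)$, because $3$ has order $4$ modulo $5$. The prime above it
has norm $\mathfrak p^4$, which is not principal. Thus, inverting $3$
kills a non-zero class.
\end{proof}

\section{Other coefficient rings}

The Exchange Lemma has consequences for any noetherian ring $R$, not
necessarily commutative.

\begin{thm}
Let $G$ be solvable, and let $\ell$ be a prime that is invertible in
$R$. Then $G_n(RG)_{(\ell)}\cong G_n(R\otimes\MM_w)_{(\ell)}$ for all
$n\geq0$.
\end{thm}

\begin{proof}
Localize all the groups at $\ell$, and adopt setting (B). The Burnside
ring acts on the localization sequence of $RG$ by tensor product with
permutation modules. So the $\eps_d$ act as orthogonal idempotents. The
action on $G_*(R\otimes\FF_pG)$ factors through $G_0(\FF_pG)$, in which
$\eps_d$ vanishes when $p\mid d$. Hence
$\eps_dG_n(RG)=\eps_dG_n(R[1/d]G)$.

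Fix $d$, and let $\Lambda$ be the product of the orders
$\MM_\chi[1/d\ell]$ with $w'(\chi)=d$. By Lemma 5.1, some
$b\in\eps_d\cA\pi_d$ has an inverse in $\pi_d\cA\eps_d$. Write $b$ as a
combination of $(\QQ G,\QQ\Lambda)$-bimodules, and choose a
$(\ZZ[1/d\ell]G,\Lambda)$-lattice in each. These lattices are
projective over $\Lambda$. Tensoring with them and applying $\eps_d$,
we obtain a map
\[ G_n(R\otimes\Lambda)\to\eps_dG_n(R[1/d]G) \]
that is part of a map of localization sequences. It is an isomorphism
on the terms over $\QQ$, since $b$ is invertible.

Let $p\nmid d\ell$. By Lemma 3.2 and d\'evissage, the map on the terms
over $\FF_p$ comes from a virtual bimodule between semisimple
$\FF_p$-algebras, and so does the action of $\eps_d$. As finite
division rings are commutative, such virtual bimodules correspond
exactly to Frobenius equivariant maps between the Grothendieck groups
over $\overline\FF_p$. Our map sends the reduction of $\chi$ to the
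Brauer character of $b\chi$. The elements of $\eps_dX_{(\ell)}$ vanish
on the $p$-singular elements, so this is an isomorphism onto
$\eps_d\ZZ_{(\ell)}\IBr_p(G)$. Its inverse therefore comes from a
virtual bimodule too. The Five Lemma applies, and we sum over $d$.
\end{proof}

The hypothesis on $\ell$ cannot be omitted. Let $G=C_3\rtimes C_4$ be
the dicyclic group of order $12$. It is metabelian, so $w$ and $\omega$
have the same prime divisors. We have
$\ZZ[1/3]G=\ZZ[1/3]C_4\times B$. The order $B$ maps onto the two
maximal orders $\mathrm{Mat}_2(\ZZ[1/3])$ and $\Delta$, where $\Delta$
lies in the quaternion algebra ramified at $3$ and $\infty$. It becomes
their product when $2$ is inverted, and it has just one simple module
of characteristic $2$. The two characters concerned have $w=3$ and
$w=6$, respectively.

Take $R=\ZZ[\sqrt{11}]\otimes\Delta$. The field $\QQ(\sqrt{11})$ has
class number $1$, all its units have norm $1$, and $3$ is inert in it.
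Since $R$ is totally definite, $T_0(R)$ is the narrow class group. It
has order $2$, and it is generated by the prime $(3+\sqrt{11})$ above
$2$. On the other hand, $T_0(R\otimes\Delta)=0$. By localization,
$T_0(R\otimes B)$ is obtained from the sum of these two groups by
identifying the classes of their simple modules of characteristic $2$.
So $T_0(R\otimes B)=0$, whereas the formula predicts a group of order
$2$. The formula is correct for the abelian factor $RC_4$, by
\cite{HTW}. Therefore it fails for $G_0(RG)$ at the prime $2$.

\begin{thebibliography}{99}

\bibitem{Bar} L.\ Barker, {\it Genotypes of irreducible representations
of finite $p$-groups}, J.\ Algebra {\bf 306}, 655--681 (2006).

\bibitem{Dre} A.\ Dress, {\it A characterisation of solvable groups},
Math.\ Z.\ {\bf 110}, 213--217 (1969).

\bibitem{HTW} I.\ Hambleton, L.\ Taylor, B.\ Williams, {\it On
$G_n(RG)$ for $G$ a finite nilpotent group}, J.\ Algebra {\bf 116},
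466--470 (1988).

\bibitem{HR} A.\ Heller, I.\ Reiner, {\it Grothendieck groups of
integral group rings}, Illinois J.\ Math.\ {\bf 9}, 349--360 (1965).

\bibitem{Is76} I.\ M.\ Isaacs, ``Character Theory of Finite Groups''
(Academic Press, 1976).

\bibitem{Is84} I.\ M.\ Isaacs, {\it Characters of $\pi$-separable
groups}, J.\ Algebra {\bf 86}, 98--128 (1984).

\bibitem{Is18} I.\ M.\ Isaacs, ``Characters of Solvable Groups''
(Amer.\ Math.\ Soc., 2018).

\bibitem{Kea} M.\ E.\ Keating, {\it $G_1$ of integral group rings},
J.\ London Math.\ Soc.\ (2) {\bf 14} (1976).

\bibitem{Kuk} A.\ Kuku, ``Representation Theory and Higher Algebraic
$K$-Theory'' (Chapman and Hall/CRC, 2007).

\bibitem{Len} H.\ W.\ Lenstra, {\it Grothendieck groups of abelian
group rings}, J.\ Pure Appl.\ Algebra {\bf 20}, 173--193 (1981).

\bibitem{Lew} M.\ L.\ Lewis, {\it Obtaining nuclei from chains of
normal subgroups}, J.\ Algebra Appl.\ {\bf 5}, 215--229 (2006).

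\bibitem{Rei} I.\ Reiner, ``Maximal Orders'' (Academic Press, 1975).

\bibitem{Sem} J.\ Semikina, {\it A solvable counterexample to the
Hambleton--Taylor--Williams Conjecture}, arXiv:1610.01510.

\bibitem{We86} D.\ Webb, {\it Quillen $G$-theory of abelian group
rings}, J.\ Pure Appl.\ Algebra {\bf 39}, 177--195 (1986).

\bibitem{We87} D.\ Webb, {\it $G$-theory of group rings for groups of
square-free order}, $K$-Theory {\bf 1}, 417--422 (1987).

\bibitem{WY} D.\ Webb, D.\ Yao, {\it A simple counterexample to the
Hambleton--Taylor--Williams conjecture}, $K$-Theory {\bf 7}, 575--578
(1993).

\bibitem{Wei} C.\ A.\ Weibel, ``The $K$-book'' (Amer.\ Math.\ Soc.,
2013).

\end{thebibliography}
\end{document}
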